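# Repairing Routers and Memory Cells of Bucket Brigade Quantum Random Access Memory with Near-Optimal Redundancy and Logarithmic Query Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Fabrication defects affect both the routers and the memory cells of a Bucket Brigade quantum random access memory (qRAM). Redundancy repair replaces defective cells but assumes perfect routers. The Faulty Towers scheme tolerates defective routers, but it needs a tree of twice the size and $O(\log^2 N)$ query time for $N$ addresses. In this paper, we repair both kinds of defect without translating addresses. For every defect pattern, our scheme turns all reachable working cells into an exact qRAM, using constant-size routers and a query time that is optimal up to a constant factor. We then analyze a planar wiring of degree five with router defect rate $\varepsilon\le 10\%$ and cell defect rate $q$. We prove that $(1+O(\varepsilon^3))N/[(1-\varepsilon)(1-q)]$ cells suffice for any target yield below 100% as $N\to\infty$, which is optimal up to the factor $1+O(\varepsilon^3)$. Queries take $O(\log N)$ time, and reads of classical data keep the $O(\log^2 N)$ infidelity scaling of the Bucket Brigade. For example, when 1% of routers and 1% of cells are defective, 3.125% spare cells give a qRAM with $2^{20}$ addresses a yield of at least 99.9%.

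## Introduction

Many quantum algorithms assume that a large memory can be queried in superposition. The Bucket Brigade qRAM [1] provides this access through a binary tree of quantum routers. It answers a query to $N$ cells in $O(\log N)$ time, and its infidelity grows only polylogarithmically in $N$ [2]. However, it contains about $N$ routers and $N$ cells, so a large device will almost certainly have fabrication defects.

Two repair methods address this problem. Kim et al. [3] add spare cells and redirect faulty addresses by comparing the input with a fault address table. For 1,024 cells and eight spares, they report a yield of 99.35% with perfect routers. Weiss et al. [4] allow defective routers and recover $N$ addresses from a tree with $2N$ leaves. Their general algorithm uses smaller qRAMs to translate the address one layer at a time, which raises the query time to $O(\log^2 N)$. Kim et al. leave the combination of the two methods to future work.

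Such a combination would face two obstacles. The surviving cells form an irregular set, and translating an address into that set is itself a qRAM query. Moreover, tree wiring loses a fixed fraction of its cells at every level, so its yield tends to zero at any constant overhead.

We remove both obstacles with the following contributions.

- First, we give a repair scheme that addresses any $N$ cells of any bounded-degree tree of depth $D$ in $4\lfloor\log_2N\rfloor+2D+5$ constant-depth steps (Theorem 1). On the wiring of Ref. [4], it uses every accessible address and reduces the query time from $O(\log^2N)$ to $O(\log N)$.
- Second, we prove that the repaired qRAM remains resilient to stochastic noise (Theorem 2).
- Third, we prove that adding lateral links gives a high yield at every memory size, with nearly the minimum number of spare cells (Theorem 3). We also determine the trade-off between added links and capacity up to a constant factor.

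Sect. "Background and Motivation" fixes the model and shows the limit of tree wiring. Sect. "Built-in Self Repair for qRAM" presents the architecture and the repair scheme, and Sect. "Circuit-Model Implementation" constructs the query circuit. Sect. "Performance Evaluation" proves the yield and overhead bounds. The last three sections compare with earlier work, discuss the assumptions, and conclude.

## Background and Motivation

This section defines the query and the defect model, and explains why spare cells alone do not scale.

### Bucket Brigade qRAM

A qRAM assigns a distinct cell $c(x)$ to each address $x\in\{0,\dots,N-1\}$ and implements

$$
\sum_{x=0}^{N-1}|x\rangle\langle x|\otimes U_{c(x)}, \tag{1}
$$

where $U_c$ is a unitary on a bus qubit and cell $c$. A CNOT from the cell to the bus gives the read $|x\rangle|0\rangle\mapsto|x\rangle|m_x\rangle$. A SWAP reads and writes quantum data. If the data are kept in a classical controller, as in Ref. [4], a cell is a location at which $X^{m_x}$ is applied to the bus.

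In the usual Bucket Brigade, the $i$-th address bit sets a router at depth $i$, and the bus follows the resulting path. This rule relies on the tree being complete.

### Quantum Fabrication Defects

Each router is defective with probability $\varepsilon$ and each cell with probability $q<1$, all independently. Link defects are included by assigning each link to one endpoint and discarding that endpoint when the link fails. As in Refs. [3, 4], testing reveals the defects before the device is used.

The processor reaches the device through a defect-free *hub* with $b$ ports, built as a balanced tree of $b-1$ binary routers. Ref. [4] makes this assumption with $b=4$, and Ref. [3] assumes that all routers are defect-free.

A working cell is *reachable* if a path of working routers joins it to the hub. The *yield* is the probability that a device with $M$ fabricated cells can be configured to implement Eq. (1). This requires at least $N$ reachable cells.

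### Motivation

The following bound holds for every repair algorithm. It extends the count of accessible addresses in Ref. [4] to trees of any shape with extra links.

**Proposition 1.** *Suppose each port leads to a binary tree of routers whose leaves are cells, and $s$ extra links join pairs of routers. Let $0<\varepsilon\le1/2$ and $\alpha=-\log_2(1-\varepsilon)$. The expected number of reachable cells is at most*

$$
(2M)^{1-\alpha}(b+12s)^{\alpha}. \tag{2}
$$

*Proof.* Regard the hub as the root. Let $Q$ consist of the hub, the endpoints of the extra links, and their pairwise lowest common ancestors. Then $Q$ is closed under lowest common ancestors and contains at most $4s$ routers. Hence at most $b+12s$ tree links meet $Q$. Each component of the tree with $Q$ removed has one link to $Q$ above it and, by closure, at most one below it.

A path from a cell to the hub uses only tree links until it first meets $Q$. Each cell therefore has at most two candidate paths to $Q$, and one of them must work if the cell is reachable. A candidate through $j$ routers outside $Q$ works with probability at most $(1-\varepsilon)^j=(2^{-j})^\alpha$.

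By Kraft's inequality, the values $2^{-j}$ sum to at most one over the candidates that end with a given link. Thus there are at most $2M$ such values, with total at most $b+12s$. Concavity of $t\mapsto t^\alpha$ gives Eq. (2). ∎

By Markov's inequality, the yield is at most Eq. (2) divided by $N$. For $s=0$, fixed $b$ and $M=O(N)$, it is $O(N^{-\alpha})$. This applies to the trees of Refs. [3, 4] and to any tree-wired hybrid of them. A scalable design therefore needs extra links, together with a fast way to address the irregular network that survives.

## Built-in Self Repair for qRAM

We describe the wiring first and then the repair scheme. The scheme works with any wiring of bounded degree.

### Overall Architecture

Let $M$ be even and $R=M/2$. The routers form $L$ rings of sizes

$$
r_L=R,\qquad r_i=\lceil r_{i+1}/2\rceil,\qquad r_1=b\ge3 .
$$

Router $(i,j)$, with $0\le j<r_i$, has lateral links to $(i,\,j\pm1 \bmod r_i)$ and a tree link to its parent $(i-1,\lfloor j/2\rfloor)$. The routers of ring 1 are attached to the hub. Each router of ring $L$, the *bottom ring*, carries two cells.

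This is a ringed X-tree [5], adapted to arbitrary size. It is planar, and every router has at most five neighbors, counting cells. It has fewer than $M+L$ routers outside the hub, and the same number of lateral links.

After testing, a breadth-first search from the hub through working routers selects the $N$ nearest working cells. We keep only the search paths to these cells. The result is the *operating tree*, rooted at the top router of the hub. Let $D$ be the largest number of routers on a path from its root to a cell, and let $\Delta\ge2$ bound the number of children of a router. We can take $\Delta=4$ for our wiring and $\Delta=2$ for a plain binary tree. Until Sect. "Performance Evaluation", "child" and "depth" refer to the operating tree.

### Redundant Repair Scheme

No cell is designated as a spare in advance. Instead, we choose the addresses after testing, so that they are easy to decode on the surviving tree.

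A *block of rank $k$* is an ordered list of $2^k$ cells. Each router receives blocks from its children and repeatedly concatenates two blocks of equal rank. It *exports* the blocks that remain to its parent. This is binary addition of the children's cell counts, with each concatenation acting as a carry.

**Algorithm 1: Address assignment**

Input: the operating tree, with $N$ cells and $n=\lfloor\log_2N\rfloor$.

1. Each cell exports itself as a block of rank 0.
2. For each router $v$, children before parents, and for $k=0,\dots,n$:
   - Collect the rank-$k$ blocks exported by the children of $v$ or formed at $v$.
   - Pair them arbitrarily, leaving at most one unpaired.
   - From the $i$-th pair $(B^{k}_{i,0},B^{k}_{i,1})$, *form* the $i$-th block of rank $k+1$ at $v$ by concatenation.
   - Export the unpaired block, if there is one, and call it $E^k$.
3. Concatenate the blocks exported by the root in decreasing order of rank. Output this list as $c(0),\dots,c(N-1)$.

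**Lemma 1.** *The blocks exported by a router partition the cells below it and have distinct ranks. A router forms at most $\Delta-1$ blocks of each rank.*

*Proof.* Concatenation preserves the partition, no rank exceeds $n$, and at most one block of each rank is exported. If $h_k$ blocks of rank $k$ are formed at a router, then $h_0=0$ and $h_{k+1}\le\lfloor(\Delta+h_k)/2\rfloor$. Induction gives $h_k\le\Delta-1$. ∎

The ranks exported by the root are therefore the positions of the ones in the binary expansion of $N$. For $x<N$, let $k_0$ be the highest binary position at which $x$ and $N$ differ. Then $c(x)$ lies in the root's block of rank $k_0$, at position $x\bmod 2^{k_0}$. We represent $x$ by the word of $n+1$ symbols

$$
w(x)=\underbrace{0\cdots0}_{n-k_0}\;\star\;x_{k_0-1}\cdots x_0 . \tag{3}
$$

This word does not depend on the defects. The processor computes it into fresh registers with $O(n)$ reversible gates. If $N=2^n$, it is simply $\star$ followed by the address.

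As an example, take a binary tree with cells $c_0,\dots,c_7$, of which only $c_0,c_1,c_2,c_4$ are reachable. The root has three cells on its left and one on its right, so it cannot split four addresses by one address bit. Its left child exports $(c_0,c_1)$ and $(c_2)$, and its right child exports $(c_4)$. The root forms $(c_2,c_4)$ and then $(c_0,c_1,c_2,c_4)$. If the first address bit is 0, the root points left at once. If it is 1, the root waits and lets the second bit choose the direction.

## Circuit-Model Implementation

In general, a router may have to wait for many address bits, or may be passed without consuming any. This section shows that a constant number of qubits suffices to do so reversibly and in a pipeline.

Each router has two registers.

- The *control* holds the wait state $W$, a holding state $H_1,\dots,H_{\Delta-1}$, or a pointer $P_u$ to a child $u$.
- The *rail* holds $0$, $1$ or $\star$.

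Together they occupy $\lceil\log_2\Delta\rceil+3$ qubits, which is four for $\Delta=2$ and five for $\Delta=4$. Every router starts in $(W,0)$. The state $H_i$ means that the target lies in the $i$-th block of the current rank formed at this router. The rank is not stored, because the clock determines it.

For a rank-$k$ block $B$ collected at $v$, define

$$
\mathrm{out}(B)=
\begin{cases}
(H_i,0) & \text{if $B$ is the $i$-th rank-$k$ block formed at $v$,}\\
(P_u,\star) & \text{if $B$ is exported by a child router $u$,}\\
(P_u,0) & \text{if $B$ is exported by a child cell $u$.}
\end{cases}
$$

The local gate $\pi_{v,k}$ acts on the control and rail of $v$ as follows, for $a\in\{0,1\}$:

$$
\begin{aligned}
(W,0)&\mapsto(W,0),\\
(P_u,a)&\mapsto(P_u,a) &&\text{for each child router } u,\\
(W,\star)&\mapsto \mathrm{out}(E^k) &&\text{if } E^k \text{ exists},\\
(H_i,a)&\mapsto \mathrm{out}(B^k_{i,a}) &&\text{if the $i$-th pair of rank $k$ exists}.
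\end{aligned} \tag{4}
$$

The blocks in Eq. (4) are distinct, and each child exports at most one block of rank $k$. The outputs of the last two lines are therefore distinct, and they differ from those of the first two. Hence Eq. (4) is injective, and we extend it arbitrarily to a permutation of the basis states.

The routing gate $S_v$ is the usual product of controlled-SWAPs. For each child router $u$, it exchanges the rails of $v$ and $u$ if the control of $v$ is $P_u$. No other gate couples two routers.

*Loading* consists of sweeps $s=0,\dots,n+1$. For $s\le n$, the processor swaps symbol $s$ of $w(x)$ into the rail of the root. Every router, in order of increasing depth, then applies $G_{v,s}=S_v\,\pi_{v,n-s}$. We call this the sweep of rank $n-s$. In the last sweep, the processor injects the bus and $G_{v,n+1}=S_v$.

In the *memory step*, every router applies $U_c$ to its rail and to each child cell $c$, controlled on $P_c$. Here $U_c$ acts trivially on rail values other than 0 and 1. Finally, loading is reversed and $w(x)$ is uncomputed.

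**Theorem 1.** *For every operating tree, this circuit implements Eq. (1) exactly and returns all routers to $(W,0)$. Apart from computing and uncomputing $w(x)$, it runs in*

$$
T=4\lfloor\log_2N\rfloor+2D+5 \tag{5}
$$

*steps, each of constant depth for fixed $\Delta$.*

*Proof.* Fix $x$. Let $v_1,\dots,v_\ell$ be the routers from the root to $v_{\ell+1}=c(x)$. Let $B_{k_0}\supset\dots\supset B_0$ be the nested blocks containing $c(x)$, so that $B_k$ is half number $x_k$ of $B_{k+1}$. For $k\ge1$, let $v_{f(k)}$ be the router at which $B_k$ is formed. Set $f(0)=\ell+1$ and $f(k_0+1)=0$. By construction, $f(k+1)\le f(k)$, and $B_k$ is exported by exactly those $v_i$ with $f(k+1)<i\le f(k)$.

Sweeps of rank above $k_0$ inject 0 and change nothing. We claim that the following holds after the sweep of each rank $k\le k_0$:

- $v_i$ points to $v_{i+1}$ for every $i<f(k)$;
- if $k\ge1$, then $v_{f(k)}$ is in the holding state that names $B_k$;
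- all other controls are $W$, and all rails are 0.

We argue by downward induction on $k$. For $k=k_0$, a $\star$ enters $v_1=v_{f(k+1)+1}$. For $k<k_0$, the bit $x_k$ follows the existing pointers to $v_{f(k+1)}$, where the last line of Eq. (4) produces $\mathrm{out}(B_k)$. If $B_k$ was formed there or is a child cell, the claim follows. Otherwise this router sets its pointer and passes $\star$ to $v_{f(k+1)+1}$.

Every router $v_i$ with $f(k+1)<i\le f(k)$ is in state $W$ and has $E^k=B_k$. On receiving $\star$, it produces $\mathrm{out}(B_k)$. The path thus grows until it reaches the router that formed $B_k$, or points to the cell when $k=0$. Each swap leaves 0 behind, and all other routers stay in $(W,0)$. This proves the claim.

After rank 0, the pointers lead to $c(x)$. The last sweep carries the bus to the rail of $v_\ell$, which is the only router pointing to a cell. The memory step therefore applies exactly $U_{c(x)}$. Loading does not touch the cells, and the rest of the loaded state does not depend on the bus value. Reversing it therefore returns the bus and clears the routers. Equation (1) follows by linearity.

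To pipeline the sweeps, give the processor depth 0 and the root depth 1. Perform the gate of sweep $s$ at depth $d$ in step $2s+d$. Two gates share a register only if they belong to the same node or to a parent and its child. Gates at the same node keep their order. A parent's gate of sweep $s$ precedes its child's gate of sweep $s'$ exactly when $2s+d<2s'+d+1$, that is, when $s\le s'$. This is also the original order, so the unitary is unchanged, and simultaneous gates act on disjoint registers.

The last sweep is trivial at depth $D$. Loading therefore occupies steps $0,\dots,2n+D+1$, and the whole query takes $2(2n+D+2)+1$ steps. ∎

Theorem 1 shows that a device can be repaired *if and only if* it has $N$ reachable cells.

We next consider noise during a read of classical data, for which the memory step is a gate within each router. A *fault* at router $v$ in a given step applies an arbitrary channel to $v$ and to the rails of its children. The set of faults is random and independent of the input, and faults may be correlated. The processor is ideal.

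**Theorem 2.** *Suppose each router has a fault in each step with probability at most $p$. For every pure input, the fidelity $F$ of the address and bus with the ideal output satisfies $1-F\le4pDT$.*

*Proof.* We adapt the good-branch argument of Hann et al. [2]. Fix the faults and purify their channels. Let $\mathcal B$ consist of the routers that have a fault at some time, together with their descendants. Call an address *good* if its path avoids $\mathcal B$.

The only gates that couple $\mathcal B$ to the other routers are swaps controlled on a pointer from outside $\mathcal B$ into $\mathcal B$. No such pointer occurs in the ideal evolution of a good address. By induction over the gates, on a good address these swaps act trivially, and everything outside $\mathcal B$ evolves ideally. Meanwhile, $\mathcal B$ and the environment evolve in isolation, in the same way for all good addresses and bus values.

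The good part of the input thus becomes its ideal output tensored with one fixed state $|\gamma\rangle$ of the ancillas and environment. Let $\Lambda$ be the squared norm of this part. The circuit preserves the address register, so the remaining part stays in the orthogonal subspace of bad addresses. The overlap of the final state with the ideal output tensored with $|\gamma\rangle$ therefore has modulus at least $\Lambda-(1-\Lambda)$.

For $\Lambda\ge1/2$, the fidelity is at least $(2\Lambda-1)^2\ge1-4(1-\Lambda)$. The last bound also holds trivially for $\Lambda<1/2$. Each address is bad with probability at most $pDT$, so averaging over the faults completes the proof. ∎

## Performance Evaluation

This section bounds the yield and resource overhead of the ringed architecture. All results are analytical.

### Evaluation Setup

From here on, "parent" and "ancestor" refer to the fabricated tree links. The *tree path* of a router joins it to the hub through its ancestors. A router on ring $i$ has *height* $L-i$. For $0<\varepsilon\le1/10$, define

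$$
\beta=\frac{8\varepsilon^3}{1-9\varepsilon},\qquad
\theta=(1-q)(1-\varepsilon-\beta),\qquad
\delta_b=\frac{9}{64}\sum_{k\ge b}k(8\varepsilon)^k\le\frac{9b(8\varepsilon)^b}{64(1-8\varepsilon)^2}. \tag{6}
$$

Draw the rings concentrically around the hub, omitting the cells. Every bounded face is a triangle or a quadrilateral, and the bottom ring bounds the outer face. Two routers *touch* if they lie on a common bounded face. A router touches at most nine others:

- two in its own ring;
- at most four in the ring below, namely its children and the next router on each side of them;
- at most three in the ring above, namely its parent and the parent's lateral neighbors.

A *chain* is a sequence of distinct routers in which consecutive routers touch.

### Performance Analysis

#### Yield Improvement

**Theorem 3.** *Let $0<\varepsilon\le1/10$ and $0\le q<1$.*

*(a) With $X=M-N$ spare cells, for every integer $y\ge0$ and real $z\ge1$,*

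$$
1-\mathrm{Yield}\le\delta_b+\frac{\beta M}{y+1}
+\frac{\exp\!\big(R\,[\varepsilon(z^2-1)+2q(z-1)+q^2(z-1)^2]\big)}{z^{\,X-y+1}} . \tag{7}
$$

*(b) Fix $\eta>0$ and an integer $b_0\ge3$. Let $M=2\lceil(1+\eta)N/(2\theta)\rceil$, and choose $L$ so that $b_0\le b<2b_0$. As $N\to\infty$, with probability at least $1-\delta_{b_0}-o(1)$, the device implements an exact qRAM with $N$ addresses and*

$$
T\le\Big(4+\frac{2}{1-9\varepsilon}+\eta\Big)\log_2N . \tag{8}
$$

The proof uses three lemmas. The first describes how a working router can be cut off, the second bounds the probability of this, and the third bounds the length of detours.

A *barrier* is a chain of $r_i$ routers that starts on ring $i$, for some $i$. An *arch* over a bottom router $v$ consists of an ancestor $u\ne v$ and two chains starting at $u$. The chains share only $u$, and each ends at its first visit to the bottom ring. A barrier or arch is *defective* if all its routers are.

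**Lemma 2.** *If a working bottom router $v$ has no working path to the hub, then there is a defective barrier or a defective arch over $v$.*

*Proof.* Add a dummy vertex inside each quadrilateral and a dummy vertex $\infty$ in the outer face. Join each dummy to all vertices of its face. This gives a simple plane triangulation in which no two dummies are adjacent. The dummies and the defective routers together separate $v$ from the hub. Let $C$ be a minimal separating subset of them.

We recall why $C$ induces a cycle. Let $A$ and $A'$ be the components of $v$ and of the hub after $C$ is deleted. By minimality, each $u\in C$ has a neighbor in $A$ and a neighbor in $A'$. The neighbors of $u$ form a cycle, and each of the two arcs between these two neighbors must contain a vertex of $C$. If $u$ had three neighbors in $C$, they would form a $K_{3,3}$ minor with $u$, $A$ and $A'$. Hence $C$ induces a union of disjoint cycles. The cycle through $u$ has $A$ and $A'$ on opposite sides. Every vertex of $C$ is adjacent to both, so it lies on this cycle.

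Skipping the quadrilateral dummies along $C$ leaves consecutive routers touching. There are two cases.

Suppose $\infty\in C$. Removing it leaves a defective chain with both ends on the bottom ring. The tree path of $v$ meets this chain at some router $u$, and $u\neq v$ because $v$ works. Following the chain from $u$ in both directions gives a defective arch.

Suppose $\infty\notin C$. Then $\infty\in A$, so every bottom router lies in $A$ or in $C$. Hence $C$ meets the tree path of every bottom router. Let $i$ be the smallest index of a ring that $C$ meets. Then $C$ contains a router in each of the $r_i$ disjoint subtrees rooted on ring $i$. Following $C$ from a router of ring $i$ gives a defective barrier. ∎

**Lemma 3.** *A defective barrier exists with probability at most $\delta_b$. A given bottom router works and has a defective arch over it with probability at most $\beta$.*

*Proof.* At most $9\cdot8^{k-2}$ chains of $k$ routers start at a given router. The ring sizes are distinct and at least $b$, so the first probability is at most $\sum_i 9r_i8^{r_i-2}\varepsilon^{r_i}\le\delta_b$.

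Put $\lambda=4\varepsilon/(1-5\varepsilon)<1$. Then

$$
\varepsilon\,(4\lambda^{-1}+2+3\lambda)\le(1-5\varepsilon)+2\varepsilon+3\varepsilon=1. \tag{9}
$$

Consider walks of touching routers that start at $u$ and stop on first reaching the bottom ring. Let $a_m(u)$ be the sum of $\varepsilon^{\text{number of steps}}$ over such walks with at most $m$ steps. We claim that $a_m(u)\le\lambda^h$ when $u$ has height $h$. This is clear if $h=0$ or $m=0$. Otherwise, induction on $m$ and Eq. (9) give

$$
a_m(u)\le\varepsilon\,(4\lambda^{h-1}+2\lambda^h+3\lambda^{h+1})\le\lambda^h .
$$

An arch consists of an ancestor and an unordered pair of distinct walks of this kind. Writing $|\Gamma|$ for the number of routers in an arch $\Gamma$, we obtain

$$
\sum_{\Gamma\text{ over }v}\varepsilon^{|\Gamma|}\le\frac{\varepsilon}{2}\sum_{h\ge1}\lambda^{2h}=\frac{8\varepsilon^3}{(1-\varepsilon)(1-9\varepsilon)} . \tag{10}
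$$

This calculation is valid for every $\varepsilon<1/9$. If $v$ works, a defective arch cannot contain $v$. Independence therefore contributes a further factor $1-\varepsilon$, which gives $\beta$. ∎

The bound $\beta$ does not depend on $L$. In a plain tree, the corresponding loss accumulates over the levels.

For a bottom router $v$, let $K_v$ be the set of routers that lie on a defective chain starting on the tree path of $v$.

**Lemma 4.** *If $v$ has a working path to the hub, it has one with at most $L+9|K_v|$ links. Moreover, for every integer $t\ge1$,*

$$
\Pr[\,|K_v|\ge t\,]\le\Pr[\,\mathrm{Bin}(L+9t,\varepsilon)\ge t\,]. \tag{11}
$$

*Proof.* We use a cycle-space argument in the manner of Timár [6], adding sets of links modulo 2. Let $P$ be the tree path of $v$ and $P'$ a working path. Then $P+P'$ is a sum of boundaries of bounded faces. Let $\Sigma_1$ be the sum over those faces in it that meet $K_v$, and $\Sigma_2$ the sum over the others. Set

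$$
J=P+\Sigma_1=P'+\Sigma_2 .
$$

The only vertices of odd degree in $J$ are $v$ and the hub, so $J$ contains a path between them. By the second expression, no link of $J$ meets $K_v$. By the first, every router of $J$ lies on $P$ or touches $K_v$, so it would belong to $K_v$ if it were defective. Hence all routers of $J$ work.

A router lies on at most four quadrilaterals and five bounded faces in total. These faces contain at most nine links that do not meet it. Therefore $|J|\le L+9|K_v|$.

For Eq. (11), test the $L$ routers of $P$, and then the untested routers touching each defect found. The outcomes are independent, and each defect adds at most nine tests. If $|K_v|\ge t$, then $t$ defects appear within the first $L+9t$ tests. ∎

*Proof of Theorem 3.* Let $Z$ count the cells that are defective or attached to a defective router. Let $Y$ count the working cells whose router works and has a defective arch over it. By Lemma 2, if there is no defective barrier, at least $M-Z-Y$ cells are reachable. By Lemma 3, $\mathbb E Y\le(1-q)\beta M$.

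(a) By Theorem 1, failure requires a defective barrier, or $Y\ge y+1$, or $Z\ge X-y+1$. Lemma 3 and Markov's inequality bound the first two events. The variable $Z$ is a sum of $R$ independent contributions, each with generating function

$$
\varepsilon z^2+(1-\varepsilon)\big(1+q(z-1)\big)^2\le1+\varepsilon(z^2-1)+2q(z-1)+q^2(z-1)^2 .
$$

Markov's inequality applied to $z^Z$ gives the last term of Eq. (7).

(b) By the law of large numbers, $(M-Z)/M\to(1-q)(1-\varepsilon)$ in probability.

To control $Y$, fix $m$ and define $Y_m$ in the same way using only arches with at most $m$ routers. Compare with Eq. (10) at $\varepsilon'=0.11$. For a constant $C_0$ independent of $m$ and $M$, this gives

$$
\mathbb E(Y-Y_m)\le C_0(\varepsilon/\varepsilon')^mM .
$$

The contribution of a bottom router to $Y_m$ depends only on its cells and on the routers within $2m$ touching steps of it. It is therefore independent of all but a bounded number of the other contributions, and $\mathrm{Var}\,Y_m=O(M)$ for fixed $m$. For any $\xi>0$, the Chebyshev and Markov inequalities give

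$$
\limsup_{N\to\infty}\Pr\big[Y>((1-q)\beta+2\xi)M\big]\le C_0(\varepsilon/\varepsilon')^m/\xi .
$$

Since $m$ is arbitrary, this limit is zero.

To control distances, fix $\kappa>\varepsilon/(1-9\varepsilon)$ and put $t=\lceil\kappa L\rceil$. Then $t$ exceeds the binomial mean in Eq. (11) by a positive multiple of $L$. Since $L\to\infty$, that probability tends to zero. By Markov's inequality, with probability $1-o(1)$, at most $\xi M$ cells belong to routers with $|K_v|\ge t$.

Combining these estimates, with probability at least $1-\delta_{b_0}-o(1)$, at least $(\theta-4\xi)M$ working cells have their router within $(1+9\kappa)L$ working links of the hub. For small $\xi$, this count is at least $N$. Breadth-first search then gives

$$
D\le(1+9\kappa)L+\lceil\log_2b\rceil .
$$

Finally, $L\le\log_2M=\log_2N+O(1)$, and $1+9\kappa$ can be taken arbitrarily close to $1/(1-9\varepsilon)$. Equation (8) follows from Eq. (5). ∎

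Table 1 evaluates Eq. (7). It lists $y$ and $z$ so that each entry can be checked directly.

| $N$ | $\varepsilon$ | $q$ | Spare cells $X$ | $y$ | $z$ | Yield at least |
|---|---|---|---|---|---|---|
| 1,024 | 0.324% | 0.324% | 20 (1.95%) | 0 | 2 | 99.7% |
| 1,024 | 1.62% | 0.324% | 64 (6.25%) | 15 | 1.6 | 99.6% |
| 4,096 | 1% | 0 | 128 (3.125%) | 39 | $\sqrt2$ | 99.9% |
| $2^{20}$ | 1% | 1% | $2^{15}$ (3.125%) | 9,999 | 1.03 | 99.9% |
| $2^{20}$ | 4% | 0 | $2^{17}$ (12.5%) | 79,999 | 1.04 | 98.3% |

**Table 1.** Lower bounds on the yield, all with $b=5$. These entries place no cap on $D$. Requiring $D\le L+9t+3$ lowers a bound by at most $R$ times the right side of Eq. (11).

The first two rows use the setting of Ref. [3]. A logical qubit there has 17 physical qubits with defect rate 0.5%, and it fails if at least two are defective. Thus

$$
q=1-0.995^{17}-17(0.005)(0.995)^{16}\approx0.3234\% .
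$$

The first row gives each router this defect rate. Under the same assumption, a plain tree with eight spare cells fails whenever a router above at least 16 cells is defective. Even if its top seven routers are perfect, its yield is at most $(1-q)^{120}<68\%$. With 20 spare cells, the corresponding bound is $(1-q)^{56}<84\%$, compared with at least 99.7% here. The second row charges each of our routers for five logical qubits.

The third row has the capacity and defect rate of the depth-13 example in Ref. [4]. It uses 4,224 leaves instead of 8,192. In the last row, the doubled tree of Ref. [4] would have only $2N(0.96)^{19}\approx0.92N$ accessible addresses on average.

#### Resource Overhead

**Cells.** Consider any design in which each cell is attached to one router outside the hub, with a bounded number of cells per router. By the law of large numbers, with probability tending to one, at most $((1-q)(1-\varepsilon)+o(1))M$ cells are reachable. A nonvanishing yield therefore requires

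$$
M\ge\frac{(1-o(1))\,N}{(1-q)(1-\varepsilon)} .
$$

Since $\eta$ is arbitrary, Theorem 3(b) approaches this bound to within the factor $(1-\varepsilon)/(1-\varepsilon-\beta)=1+O(\varepsilon^3)$. At $\varepsilon=1\%$, this factor is below $1+10^{-5}$.

**Query time.** Breadth-first search minimizes the largest distance from the hub over all choices of $N$ cells. Data must travel along links, so every implementation of Eq. (1) on the same device needs depth $\Omega(D)$ for a fixed hub. Since $N\le\Delta^D$, Eq. (5) is $O(D)$. The query time is thus optimal up to a constant factor for each defect pattern. At $\varepsilon=1\%$, Eq. (8) gives about $6.2\log_2N$ steps, against $6\log_2N+5$ for the same protocol on a perfect complete tree.

**Ports.** Any design fails if the $b$ routers attached to its hub are all defective, which has probability $\varepsilon^b$. The failure probability therefore cannot decay faster than exponentially in $b$, and $\delta_b$ decays exponentially.

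**Links.** Fix $g\ge0$, and let each bottom-ring router be the top of a plain binary tree with $2^{g+1}$ cells. The number of lateral links falls to $s=2^{-g}M+O(L)$. The numbers of working cells reached within these plain trees are bounded, identically distributed, and independent of each other and of the rings. The proof of Theorem 3(b) therefore applies with $D$ increased by $g$ and with $\theta$ replaced by

$$
(1-\varepsilon)^g\,\theta=(1+o(1))\,\theta\,(s/M)^{\alpha}.
$$

Proposition 1 bounds the expected reachable fraction by $(2\cdot6^\alpha+o(1))(s/M)^\alpha$. Among binary trees with added links, this trade-off is therefore optimal up to a factor independent of $g$. For example, at $\varepsilon=1\%$ and $q=0$, one added link per 16 routers keeps over 95% of the cells usable as $N\to\infty$.

**Routers.** The third row of Table 1 uses 4,226 routers including the hub. At five qubits each, this is below $5.2N$ qubits. The doubled tree of Ref. [4] uses 8,191 routers, or about $6N$ qubits when each parent's outputs serve as its children's inputs. The two designs have about the same number of links between routers. Table 2 summarizes the comparison.

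| | Redundancy repair [3] | Faulty Towers [4] | This work |
|---|---|---|---|
| Defects treated | Cells | Routers, links | Cells, routers, links |
| Fabricated cells or leaves | $N+X$ | $2N$ | $(1+\eta)N/\theta$ |
| Address translation | Comparison with a fault table | Nested qRAM queries | None |
| Query time | Includes the table comparisons | $O(\log^2N)$ | $O(\log N)$ |
| Yield as $N\to\infty$, for $\varepsilon>0$ and $M=O(N)$ | 0 | 0 | At least $1-\delta_{b_0}$ |

**Table 2.** Comparison of repair methods.

## Related Works

Kim et al. [3] introduced redundancy repair for qRAM cells. If routers are perfect, their scheme succeeds whenever enough cells work, and no scheme with one cell per address can have a higher yield. Theorem 1 attains the same yield without a comparison oracle, whose table has about $qN$ entries. Theorem 3 removes the assumption of perfect routers outside the hub.

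Weiss et al. [4] gave two algorithms for defective routers. RelabelRepair fixes some routers in one direction and relabels the cells. It adds no address translation, but it can fail even when enough addresses are accessible. IterativeRepair handles the remaining cases with $O(\log^2N)$ query time. We share the idea of relabeling, but we also let a router divide its cells unevenly, so repair always succeeds when enough cells are reachable. Weiss et al. also mention extra connectivity and set it aside because of its likely cost. Proposition 1 and the matching construction quantify that cost.

Hann et al. [2] established the pipelined circuit's noise resilience on a complete tree. Theorem 2 carries their argument over to our protocol. Xu et al. [7] recently added protection against erasures and bit flips that occur during a query, which is a separate problem from fabrication yield.

Several of our ingredients are classical. Merging equal-size blocks by binary addition is the idea behind binomial queues [8]. It is also close to Farley's minimum-time line broadcasting, which uses edge-disjoint paths in a tree [9]. Our contribution at this point is the reversible, pipelined decoder with constant memory per router. The wiring comes from the X-tree [5], and reconfigurable trees with spare processors have long been studied [10]. Expander graphs give another way to find trees inside a larger network [11], but they are not planar. Lemma 3 is a Peierls-type contour estimate, and bounding distances by detours around defect clusters is standard in percolation theory [12].

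## Discussion

Theorem 1 reduces qRAM repair to a question of connectivity. It applies to any bounded-degree layout and any defect pattern, including clustered defects. The yield bounds of Theorem 3 do require independent defects and a small defect-free hub.

The scheme has hardware costs. A router has four or five qubits, whereas Ref. [3] counts one logical qubit per routing node. The percentages in Table 1 therefore measure spare cells and should not be read as total qubit overheads relative to that circuit. Each router also needs its own classically programmed sequence of gates, and each step is a constant-size circuit rather than a single controlled-SWAP. As in Refs. [3, 4], we do not charge for the physical length of a link.

Theorem 2 covers stochastic faults during reads of classical data. It does not cover coherent errors or the decoherence of quantum data stored in the cells.

## Conclusion

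We have shown that every reachable cell of a defective Bucket Brigade qRAM can be used, with constant-size routers and a query time that is optimal up to a constant factor. On existing tree wiring, this replaces $O(\log^2N)$-time repair with $O(\log N)$-time repair and removes the restriction to half of the addresses. With lateral links, routers and cells can both fail at constant rates while the yield stays high at every memory size. The number of cells required is asymptotically within a factor $1+O(\varepsilon^3)$ of the minimum.

## Data availability

No experiments or simulations were performed. The entries of Table 1 follow by substitution into Eqs. (6) and (7).
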